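# Certifying unbounded entanglement with three fixed masks

Claude

*Autonomous unpublished manuscript*

## Abstract

High-dimensional entanglement is useful only if its amount can be certified, and for photon pairs the cost of certification grows with the dimension. Adaptive sampling of position and momentum correlations takes about $12n$ measurements on an $n\times n$ pixel grid. Here we prove that a constant number suffices. Two parties apply matching on/off masks in position or momentum and record the rate $\varepsilon$ at which their outcomes disagree. With $N$ pixels and any fixed number of random masks, this rate certifies an entanglement of formation of $(1-\varepsilon/\nu-o(1))\log N$ ebits. The threshold $\nu$ is explicit and independent of $N$, and no choice of masks improves the formula at any noise level. Three masks, or eight coincidence rates, suffice, whereas two masks can never certify more than one ebit. The threshold exceeds 1.2% with three masks and 11.6% with eight, and it tends to 25%.

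## Introduction

Photon pairs from down-conversion can be entangled in a very large number of spatial modes. A simple way to probe them is to place a micromirror array and a bucket detector in an image plane or a Fourier plane of the source. Each pair of displayed patterns yields one coincidence rate, so the number of patterns sets the cost of characterizing the source.

Schneeloch, Tison, Fanto, Alsing and Howland [1] reduced this cost by combining an entropic witness with adaptive sampling. They reported 7.11 ebits from 6,456 measurements on a $512\times512$ grid. Their count is about $12n$ for $n$ pixels per axis, which is still exponential in the number of ebits. Two-basis witnesses [2,3] use only two settings, but in local dimension $N$ each setting has $N$ outcomes to scan or resolve [4]. Parity checks [5] need of order $\log N$ binary measurements. The recent witness of Goel et al. [6] uses $2\log N+1$ binary observables, and its fidelity bound tolerates an error rate of $2/(2\log N+1)$.

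Quantum expanders offer a route to constant cost. Aharonov et al. [7] used them to test a maximally entangled state with constant communication. Haar-random unitaries give expanders with the free-group spectral gap [8,9]. Explicit constructions use many-valued phases [10], or sixteen shallow circuits with a proven gap of $5\times10^{-9}$ [11]. None of these consists of on/off masks in two optical planes. Random diagonal matrices in the position and Fourier bases are known to be asymptotically free [12,13]. That result concerns the bulk of a one-photon spectrum, however, and a single outlying two-photon eigenvector would defeat a certificate.

Here we show that random masks produce no such outlier. We then prove a matching converse, which determines to leading order how much entanglement a given number of masks can certify from a given error rate. The results are theoretical, and we report no experiment or simulation.

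## Results

### Mask tests of high-dimensional entanglement

Label the pixels by $\mathbb Z_n^d$, where $d$ is the number of transverse axes, and put $N=n^d$. Position and momentum are related by the matrix $\mathcal F_{xk}=N^{-1/2}\omega^{x\cdot k}$, with $\omega=e^{2\pi i/n}$. This description is exact for continuous variables when the masks are tiled periodically (see Methods). Logarithms are to base two.

A mask is a function $s:\mathbb Z_n^d\to\{\pm1\}$. It defines the observable $S=\mathrm{diag}(s)$ in position, or $S=\mathcal F\,\mathrm{diag}(s)\mathcal F^\dagger$ in momentum. When Alice measures $S$, Bob measures the complex conjugate $\bar S$. This is the same mask in position and the point-reflected mask in momentum.

Fix $m_1\ge1$ position masks and $m_2\ge1$ momentum masks, with $M=m_1+m_2$. Use mask $i$ with probability $p_i>0$. On a state $\rho$, the outcomes disagree with probability

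$$
\varepsilon=\operatorname{Tr}W\rho,\qquad W=\sum_{i=1}^M p_i\,\frac{1-S_i\otimes\bar S_i}{2}. \tag{1}
$$

With bucket detectors, each mask requires two rates: Alice displays the mask while Bob displays its complement, and conversely. Adding one total rate per plane gives $2M+2$ measurements.

The maximally entangled state $|\Phi\rangle=N^{-1/2}\sum_x|xx\rangle$ never produces a disagreement. Let $\gamma$ be the smallest eigenvalue of $W$ on the orthogonal complement $\Phi^\perp$. If $\gamma>0$, the fidelity $F=\langle\Phi|\rho|\Phi\rangle$ is at least $1-\varepsilon/\gamma$.

Separable states have fidelity at most $1/N$. By data processing, the relative entropy of entanglement is therefore at least $F\log N-1$. It is a lower bound on the entanglement of formation [14], so

$$
E_{\mathrm f}\ \ge\ \Bigl(1-\frac{\varepsilon}{\gamma}\Bigr)\log N-1. \tag{2}
$$

The Schmidt number is likewise at least $N(1-\varepsilon/\gamma)$ [15]. These bounds hold for every state, including one prepared by an adversary who knows the masks. The question is how large $\gamma$ can remain as $N$ grows.

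### The noise threshold for a fixed number of masks

Let $Y_1=\sum p_i\eta_i$, summed over the position masks, where the $\eta_i$ are independent fair signs. Define $Y_2$ in the same way from the momentum masks. For $r>0$, let $z_j(r)$ be the unique solution of $\mathbb E\,(z-Y_j)^{-1}=r$ with $z>\max Y_j$. Set

$$
\nu=\frac{1-\tau}{2},\qquad \tau=\min_{r>0}\Bigl[z_1(r)+z_2(r)-\frac1r\Bigr]. \tag{3}
$$

The number $\tau$ is the spectral radius of a random walk on a free product of groups [16]. Lemma 1 in the Supplemental Material shows that $\nu>0$ whenever $M\ge3$. Throughout, $C$ denotes constants that depend only on $d$, $m_1$, $m_2$ and the $p_i$.

**Theorem 1.** Let $M\ge3$, and choose every pixel of every mask by an independent fair coin. With probability at least $1-C/N$,

$$
\gamma\ \ge\ \nu-C\,N^{-1/160}\log N .
$$

**Theorem 2.** Let $M\ge3$, and let the masks be arbitrary. For each integer $L\ge1$ there is a pure state with Schmidt rank at most $2^{CL}$ and $\varepsilon\le\nu+C/L$. Consequently:

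(a) $\gamma\le\nu+C/\log N$.

(b) For every $\varepsilon_0\ge0$ there is a state with $\varepsilon\le\varepsilon_0$ and

$$
E_{\mathrm f}\le\max\{0,\,1-\varepsilon_0/\nu\}\log N+C\sqrt{\log N}.
$$

Both proofs are in the Supplemental Material. Together with Eq. (2), the theorems solve the problem to leading order. Let $E^*_N(\varepsilon_0)$ be the largest entanglement of formation that any choice of masks can guarantee from the condition $\varepsilon\le\varepsilon_0$. Then

$$
\lim_{n\to\infty}\frac{E^*_N(\varepsilon_0)}{\log N}=\max\Bigl\{0,\ 1-\frac{\varepsilon_0}{\nu}\Bigr\}. \tag{4}
$$

Above the threshold, the guaranteed entanglement remains bounded however many pixels are used.

Three masks are also necessary. By Jordan's lemma, two binary projective measurements are simultaneously block diagonal, with blocks of dimension at most two. Dephasing each party between its blocks preserves all statistics and leaves a mixture of two-qubit states. Two masks therefore certify at most one ebit.

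For equal weights the thresholds are as follows, with decimals rounded down (see Methods).

| Masks $(m_1,m_2)$ | Coincidence rates | Threshold $\nu$ |
|---|---|---|
| $(2,1)$ | 8 | $0.012$ |
| $(2,2)$ | 10 | $\tfrac12-\tfrac{3\sqrt6}{16}>0.040$ |
| $(3,3)$ | 14 | $0.084$ |
| $(4,4)$ | 18 | $0.116$ |
| $(m,m)$ | $4m+2$ | $\tfrac14-\tfrac1{4m}+O(m^{-2})$ |

The number of photon pairs needed is also independent of the dimension. Suppose $t$ independent pairs give a disagreement frequency $\hat\varepsilon$. By Hoeffding's inequality, Eq. (2) holds with confidence $1-\delta$ when $\varepsilon$ is replaced by $\hat\varepsilon+\sqrt{\ln(1/\delta)/2t}$. The statistical penalty is thus at most $\eta\log N$ once $t\ge\ln(1/\delta)/(2\gamma^2\eta^2)$.

### Application to spatially entangled photon pairs

Real sources have a finite correlation width and are not maximally entangled. Suppose that along each axis

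$$
\mathbb E|x_{\mathrm a}-x_{\mathrm b}|\le w_x,\qquad \mathbb E|k_{\mathrm a}+k_{\mathrm b}|\le w_k,
$$

and put $R=1/(w_xw_k)$. The usual double-Gaussian model of down-conversion is a two-mode squeezed state along each axis, with $E_{\mathrm f}=d\log R+O(1)$.

**Corollary.** As $R\to\infty$, three masks suffice to certify $d\log R-2d\log\log R-O(1)$ ebits from such a source. With $O(\log^*R)$ masks, where $\log^*$ is the iterated logarithm, one can certify $d\log R-O(1)$ ebits.

The proof is in Methods. Three masks therefore capture a fraction of the double-Gaussian entanglement that tends to one. Knowledge of the source is used only to choose the pixel grid, and the validity of the certificate does not depend on it.

## Discussion

We have reduced the number of coincidence measurements needed to quantify position–momentum entanglement from order $n$ to eight. Three masks is the minimum, and Eq. (4) is optimal for every fixed number of masks. Equivalently, random masks in two conjugate bases form quantum expanders with the best gap that their commutation relations allow.

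The method also avoids averaging over blocks of a joint distribution. Ref. [1] asserts that such averaging cannot decrease conditional entropy, but this does not hold in general. Let $A$ be uniform on $\{0,1,2,3\}$ and let $B=0$. Averaging over the block $\{2,3\}\times\{0,1\}$ lowers $H(A|B)$ from $2$ to $\frac12+\frac34\log3<1.7$. This example does not show that the value reported in Ref. [1] is wrong.

Our improvement is in scaling, and it has three limitations. First, the error term in Theorem 1 is uninformative at $n=512$. Eq. (2) still applies at that size, but $\gamma$ would have to be computed for the chosen masks. Second, the pixels must be much wider than the correlation width, so we do not claim more than 7.11 ebits for the source of Ref. [1]. Third, the optics are trusted, and post-selection on coincidences requires fair sampling, as in that experiment.

## Methods

### Pixels as exactly conjugate variables

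We use periodic coarse-graining [17] and the associated subsystem decomposition [18]. Along one axis, choose pixel widths with $\Delta_x\Delta_k=2\pi/n$. Let $J_x$ and $J_k$ be the integers nearest to $\hat x/\Delta_x$ and $\hat k/\Delta_k$. Then

$$
Z=\omega^{J_x}=e^{i\Delta_k\hat x}\alpha(\hat x),\qquad X=\omega^{-J_k}=e^{-i\Delta_x\hat k}\beta(\hat k),
$$

where $\alpha$ has period $\Delta_x$ and $\beta$ has period $\Delta_k$.

The operator $e^{-i\Delta_x\hat k}$ shifts position by $\Delta_x$, so it commutes with $\alpha(\hat x)$. Similarly, $e^{i\Delta_k\hat x}$ commutes with $\beta(\hat k)$. Finally, $\beta(\hat k)$ is a function of the position shift by $n\Delta_x$, so it commutes with $\alpha(\hat x)$. Hence $ZX=\omega XZ$ and $Z^n=X^n=1$.

These relations generate the $n\times n$ matrix algebra. The Hilbert space therefore factorizes as $\mathbb C^n\otimes\mathcal K$, and $J_x$ and $J_k$ modulo $n$ label Fourier-conjugate bases of $\mathbb C^n$. Masks with a period of $n$ pixels act only on this factor. Discarding $\mathcal K$ is a local operation, so Eq. (2) bounds the entanglement of the full continuous state.

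### Evaluating the threshold

Any trial value in Eq. (3) gives a lower bound on $\nu$. The first four rows of the table follow from $Mz_1=2.175$, $\sqrt6$, $3.625$ and $4.7$. For $(2,2)$ one has $4\tau=\min_{z>2}z^3/(z^2-2)$, which is attained at $z=\sqrt6$.

For $(m,m)$, let $Y$ be the mean of $m$ fair signs. Then $2\tau=\min_{z>1}[2z-1/g(z)]$, where

$$
g(z)=\mathbb E\frac1{z-Y}=\frac1z+\frac1{mz^3}+\mathbb E\frac{Y^4}{z^3(z^2-Y^2)} .
$$

Dropping the last term gives $2\tau\ge1+1/(m+1)$. At $z=1+m^{-2}$ that term is $O(m^{-2})$, because $\mathbb EY^4\le3/m^2$ and $|Y|>1/2$ has exponentially small probability. Thus $2\tau=1+1/m+O(m^{-2})$.

### Sources with finite correlation width

For $\Lambda\ge1$, take $n=\lfloor2\pi R/\Lambda^2\rfloor$. We can then choose $\Delta_x\ge\Lambda w_x$ and $\Delta_k\ge\Lambda w_k$ with product $2\pi/n$.

Averaged over a common offset of the position grids, the photons land in different pixels with probability at most $d/\Lambda$. The same holds for the reflected momentum grids. Offsets are local displacements, so we may fix offsets for which $\varepsilon\le d/\Lambda$. For large $n$, Theorem 1 supplies three masks with $\gamma\ge\nu/2$. Taking $\Lambda=\log R$ in Eq. (2) proves the first claim of the Corollary.

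For the second claim, use several grids with three masks each. Let their dimensions be $N_1<\dots<N_J$ and their disagreement rates $\varepsilon_j$, and put $N_0=4$.

Consider a pure state with Schmidt weights $\lambda_i$ and fidelity $F_j$ on grid $j$. It has overlap $\sqrt{F_j}$ with some unit vector $\Phi\otimes\chi$, whose Schmidt weights $\mu_i$ are at most $1/N_j$. With both lists in decreasing order, von Neumann's trace inequality gives

$$
\sum_i(\sqrt{\lambda_i}-\sqrt{\mu_i})^2\le2(1-F_j).
$$

Each $\lambda_i>4/N_j$ contributes at least $\lambda_i/4$ to this sum. Those weights therefore total at most $8(1-F_j)\le16\varepsilon_j/\nu$. Also, $\log(1/\lambda_i)$ is at least the sum of $\log(N_j/N_{j-1})$ over all $j$ with $\lambda_i\le4/N_j$. Averaging with weights $\lambda_i$ gives

$$
E_{\mathrm f}\ge\log\frac{N_J}{4}-\frac{16}{\nu}\sum_{j=1}^J\varepsilon_j\log\frac{N_j}{N_{j-1}} . \tag{5}
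$$

The right side is affine in the state, so the bound extends to mixed states.

Now set $\Lambda_0=R$ and $\Lambda_j=(\log\Lambda_{j-1})^2$, stopping at the first $\Lambda_J\le256$. Then $J=O(\log^*R)$, $\Lambda_j\le\Lambda_{j-1}/4$ and $\log(N_j/N_{j-1})\le2d\sqrt{\Lambda_j}$. The sum in Eq. (5) is at most $2d^2\sum_j\Lambda_j^{-1/2}=O(1)$, while $\log N_J=d\log R-O(1)$. ∎

## Supplemental Material

### A weight on words

Let $G_1=\mathbb Z_2^{m_1}$ and $G_2=\mathbb Z_2^{m_2}$, with one generator $\sigma_i$ for each mask, and let $\Gamma=G_1*G_2$ be their free product. A *letter* is a non-identity element of $G_1$ or $G_2$. Each $w\in\Gamma$ is a unique product of $|w|$ letters taken alternately from the two groups. The masks define a unitary representation $U$ of $\Gamma$ by $U(\sigma_i)=S_i$.

For functions on $\Gamma$, write $(Tf)(w)=\sum_ip_if(\sigma_iw)$. The next lemma is a standard Green function construction [16], which we include for completeness.

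**Lemma 1.** If $M\ge3$, then $\nu>0$, and there is a function $f\ge0$ on $\Gamma$ such that:

1. $f(e)=1$, and $f(w)$ is the product of the values of $f$ on the letters of $w$.
2. $Tf(w)=\tau f(w)$ for $w\ne e$, and $Tf(e)\le\tau$.
3. The sums $A_j=\sum_{g\in G_j\setminus\{e\}}f(g)^2$ satisfy $A_1A_2=1$.

*Proof.* Let $T_j$ be the part of $T$ belonging to $G_j$. On $\ell^2(G_j)$, its spectral measure at $\delta_e$ is the law of $Y_j$. Put $f_j=r^{-1}(z_j-T_j)^{-1}\delta_e$. The Neumann series shows that $f_j\ge0$, and

$$
f_j(e)=1,\qquad T_jf_j=z_jf_j-\delta_e/r,\qquad 1+A_j=r^{-2}\,\mathbb E(z_j-Y_j)^{-2}.
$$

Define $f$ by multiplying these values along words. If $w$ begins with a letter of $G_1$, then $T_1f(w)=z_1f(w)$ and $T_2f(w)=(z_2-1/r)f(w)$. The other case is symmetric. Hence $Tf=(z_1+z_2-1/r)f-\delta_e/r$.

Since $z_j'(r)=-1/[r^2(1+A_j)]$, the bracket in Eq. (3) has derivative

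$$
\frac{A_1A_2-1}{r^2(1+A_1)(1+A_2)} .
$$

As $r\to0$, we have $A_j\to0$. As $r\to\infty$, we have $A_j\to2^{m_j}-1$ and the bracket tends to $1$. For $M\ge3$ the derivative is therefore negative for small $r$ and positive for large $r$. The minimum is attained, it is less than $1$, and $A_1A_2=1$ there. ∎

### Proof that random masks reach the threshold

We use the trace method, following the general strategy of Refs. [8,9]. The two new steps are an exact removal of the eigenvalue belonging to $\Phi$, and a count of diagrams in terms of their Fourier cancellations.

Put $V(w)=U(w)\otimes\overline{U(w)}$. Its trace on $\Phi^\perp$ is $\theta(w)=|\operatorname{Tr}U(w)|^2-1$.

**Lemma 2.** For large $N$ and $K=\lfloor N^{1/160}\rfloor$,

$$
\sum_{|w|\le K}f(w)\,|\mathbb E\,\theta(w)|\le CN^2 .
$$

*Proof of Theorem 1.* Expand $\bigl(\frac12+\frac12\sum_i p_i\sigma_i\bigr)^K=\sum_wa_ww$. The coefficients are nonnegative, satisfy $a_w=a_{w^{-1}}$, and vanish for $|w|>K$. Lemma 1 gives $\frac12(1+T)f\le(1-\nu)f$. Iterating this inequality,

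$$
a_w\le\sum_ua_uf(uw)\le(1-\nu)^Kf(w).
$$

The operator $1-W$ is positive, so Lemma 2 gives

$$
\mathbb E(1-\gamma)^K\le\mathbb E\operatorname{Tr}_{\Phi^\perp}(1-W)^K=\sum_wa_w\,\mathbb E\,\theta(w)\le CN^2(1-\nu)^K .
$$

By Markov's inequality, $1-\gamma\le N^{3/K}(1-\nu)$ except with probability $C/N$. This is the stated bound. Small $N$ are covered by enlarging $C$. ∎

*Proof of Lemma 2.* Every word outside $G_1$ has a unique form

$$
w=g\,w_1w_2\cdots w_{2\ell-1}\,g',\qquad g,g'\in G_1,
$$

where $w_i$ is a letter of $G_2$ for odd $i$ and a letter of $G_1$ for even $i$. The words in $G_1$ and those with $\ell=1$ are bounded in number, so they contribute at most $CN^2$. Assume from now on that $2\le\ell\le K$. Put $w_0=g'g$, which may be the identity.

**Step 1: expansion in diagrams.** For $h\in G_j$, let $\xi_h(u)$ be the product of the mask values at pixel $u$ over the generators in $h$. Taking indices modulo $2\ell$,

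$$
\operatorname{Tr}U(w)=N^{-\ell}\sum_{u_0,\dots,u_{2\ell-1}}\ \prod_i\xi_{w_i}(u_i)\,\omega^{(-1)^iu_i\cdot u_{i+1}} .
$$

Represent $|\operatorname{Tr}U(w)|^2$ by two cycles with vertices $(i,+)$ and $(i,-)$. Give the edge from $(i,\pm)$ to $(i+1,\pm)$ the sign $\pm(-1)^i$. Every vertex then meets one edge of each sign.

Now apply the moment–cumulant formula. By independence, a joint cumulant of the $\xi$'s vanishes unless all its vertices have indices of the same parity and carry the same pixel. In that case it does not depend on the pixel. Hence

$$
\mathbb E|\operatorname{Tr}U(w)|^2=\sum_\pi\kappa_\pi(w)\,N^{|\pi|-2\ell}P_\pi . \tag{6}
$$

Here $\pi$ runs over partitions of the $4\ell$ vertices into blocks of a single parity, $|\pi|$ is the number of blocks, and $\kappa_\pi$ is the product of the block cumulants.

The factor $P_\pi$ is the average of the Fourier phase when each block receives an independent uniform pixel. Let $B$ be the matrix with rows indexed by even blocks and columns by odd blocks, whose entries are the sums of the signs of the edges joining two blocks. Then

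$$
P_\pi=\Pr_k[Bk=0]=\Pr_x[B^{\mathsf T}x=0].
$$

We need three facts about the cumulants.

- A singleton at a nonzero index has cumulant zero. We discard all partitions containing one.
- Call a block *ordinary* if it has exactly two vertices, neither at index $0$. An ordinary block at indices $i,j$ has cumulant $1$ if $w_i=w_j$, and $0$ otherwise.
- Any other block of size at most two has cumulant of modulus at most $1$. For a block of size $s$, the modulus is at most the number of ordered partitions of $s$ objects, which is at most $s^s$.

**Step 2: removing the trivial eigenvalue.** A *rung* is a block $\{(i,+),(i,-)\}$ with $i\ne0$. Restricting Eq. (6) to partitions that contain a prescribed set of rungs amounts to replacing the corresponding factors $V(w_i)$ in $\operatorname{Tr}\prod_iV(w_i)$ by their means.

These means are the projectors

$$
\Pi_x=\sum_x|xx\rangle\langle xx|,\qquad \Pi_k=(\mathcal F\otimes\bar{\mathcal F})\,\Pi_x\,(\mathcal F\otimes\bar{\mathcal F})^\dagger .
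$$

They satisfy $\Pi_x\Pi_k=\Pi_k\Pi_x=|\Phi\rangle\langle\Phi|$, and every factor in the product fixes $\Phi$. The restricted sum therefore equals exactly $1$ whenever the prescribed set contains two consecutive rungs.

Apply inclusion–exclusion to the events "there are rungs at $i$ and $i+1$", for $1\le i\le2\ell-2$. Every nonempty intersection contributes $1$, and the signs add up to $-1$. Thus $\mathbb E\,\theta(w)$ equals the sum in Eq. (6) restricted to partitions with no two consecutive rungs. Only these partitions are considered below.

**Step 3: the weight of a diagram.** Let $b$ be the number of vertices in blocks of size at least three. Let $c$ be the number of ordinary blocks having a nonzero entry of $B$ with some other ordinary block. Define the *defect* $D=b+c$.

There are at most two singletons, and $1-s/2\le-s/6$ for $s\ge3$. So $|\pi|-2\ell\le1-b/6$.

At least $c/2$ of the $c$ blocks have the same parity. By the symmetry of $P_\pi$, we may suppose that they index rows. Choose one such row, and an ordinary column in which it has a nonzero entry. Discard the rows that are nonzero in this column, of which there are at most four, and repeat.

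This produces a triangular submatrix of size at least $c/8$. Its diagonal entries lie in $\{\pm1,\pm2\}$, because an ordinary block meets two edges of each sign. Fix all the other variables and solve the triangular equations in turn. Each has at most $2^d$ solutions in $\mathbb Z_n^d$. Therefore

$$
N^{|\pi|-2\ell}P_\pi\le N\,(2^d/N)^{D/8}. \tag{7}
$$

**Step 4: counting diagrams.** Call an ordinary block *good* if all four of its edges lead to ordinary blocks and its row or column of $B$ vanishes. At most $b+4$ vertices lie outside ordinary blocks. The number $y$ of ordinary blocks that are not good therefore satisfies

$$
y\le c+2(b+4).
$$

Call a vertex at a nonzero index a *turning point* if its two neighbours form an ordinary block. We claim that there are at most $y$ turning points.

Start at a turning point with index $i$, and move outward along its cycle through the pairs $\{i-j,i+j\}$, beginning with $j=1$. The two inward edges of the current pair have opposite signs and end in a common block, so they cancel in $B$. If the pair is a good block, its two outward edges must cancel too. The next pair is then also an ordinary block.

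This process cannot reach index $0$, so it stops at an ordinary block that is not good. The midpoint of that block is the original turning point. Distinct turning points thus give distinct blocks, which proves the claim.

Next, let $v'$ be the successor of a vertex $v$ on its cycle. Call $v'$ *predictable* if $v$ lies in a good block $\{v,\hat v\}$ and neither $v$ nor $v'$ is a turning point.

In that case the two neighbours of $v$ lie in different blocks. The edge $vv'$ must therefore be cancelled by the edge of opposite sign at $\hat v$. The other end of that edge lies in the block of $v'$. It is not $v'$ itself, since $v'$ would then be a turning point. It is therefore the partner of $v'$. So the partner of a predictable vertex is determined by the partner of its predecessor.

The number of unpredictable vertices is at most

$$
(b+4+2y)+2y\le q,\qquad q:=9D+36 .
$$

Both vertices at index $0$ are unpredictable. Order each block cyclically, and record each unpredictable vertex together with the next vertex in its block. Scanning the two cycles from index $0$ then reconstructs $\pi$. Hence the number of partitions with defect $D$ is at most

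$$
(16\ell^2+1)^q\le(5\ell)^{2q}. \tag{8}
$$

**Step 5: summing over words.** Fix $\pi$. Link two distinct nonzero indices if an ordinary block contains a vertex at each of them. If $\kappa_\pi(w)\ne0$, then $w_i$ is constant on each connected class of indices.

At most $q$ indices are unlinked. To see this, note that if $i$ is unlinked, then $(i,+)$ lies in a rung or in a block that is not ordinary. If $(i+1,+)$ were predictable, the block of $(i,+)$ would be a good rung. The rule of Step 4 would then force a rung at $i+1$, which Step 2 excludes. So $(i+1,+)$ is unpredictable.

Now sum $f(w)$ over the allowed letters. A class of $s\ge2$ indices carrying letters of $G_j$ contributes

$$
\sum_{h\in G_j\setminus\{e\}}f(h)^s\le A_j^{s/2}.
$$

An unlinked index contributes at most $2^{M/2}A_j^{1/2}$, by the Cauchy–Schwarz inequality. The sum over $g$ and $g'$ contributes a constant. There are $\ell-1$ letters from $G_1$ and $\ell$ from $G_2$. Using $A_1A_2=1$ and the cumulant bounds of Step 1,

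$$
\sum_wf(w)\,|\kappa_\pi(w)|\le C\,2^{Mq/2}(4\ell)^b\,A_1^{(\ell-1)/2}A_2^{\ell/2}\le C\,2^{Mq/2}(4\ell)^D. \tag{9}
$$

**Step 6: conclusion.** Multiplying Eqs. (7), (8) and (9), the words with a given $\ell$ contribute at most

$$
CN\ell^{72}\sum_{D\ge0}\bigl(C\ell^{19}N^{-1/8}\bigr)^D .
$$

For $\ell\le K\le N^{1/160}$, the ratio of this series is at most $CN^{-1/160}$, which is below $1/2$ for large $N$. Summing over $\ell$ gives at most $CNK^{73}\le CN^2$. ∎

### Proof that no masks exceed the threshold

Bounds of the form (a) are quantum analogues of the Alon–Boppana theorem [8]. We obtain the stronger statement in Theorem 2 by constructing a state of bounded Schmidt rank.

Because $A_1A_2=1$, the sum of $f(w)^2$ over words of a given positive length equals $2$ for even lengths and $A_1+A_2\ge2$ for odd lengths. Let $\phi$ be the restriction of $f$ to $|w|\le L$, normalized in $\ell^2(\Gamma)$. The identity and the words of length $L$ together carry squared norm at most $C/L$. We have $T\phi=\tau\phi$ for $0<|w|<L$, and $T\phi\ge0$ everywhere. Hence

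$$
\langle\phi,T\phi\rangle\ge\tau-C/L .
$$

Fix a unit vector $|v\rangle$ and define

$$
\varrho_w=U(w)|v\rangle\langle v|U(w)^\dagger,\qquad \varrho=\sum_w\phi(w)^2\varrho_w,\qquad |\psi\rangle=(\varrho^{1/2}\otimes1)\sum_x|xx\rangle .
$$

The state $\psi$ is normalized. Its Schmidt rank is at most the number of words of length at most $L$, which is at most $2^{CL}$.

Lieb's theorem [19] states that $(A,B)\mapsto\operatorname{Tr}A^{1/2}B^{1/2}$ is jointly concave on positive matrices. This map is homogeneous of degree one, so it is superadditive. Since $S_i\varrho S_i=\sum_w\phi(\sigma_iw)^2\varrho_w$,

$$
\langle\psi|S_i\otimes\bar S_i|\psi\rangle=\operatorname{Tr}\bigl[\varrho^{1/2}(S_i\varrho S_i)^{1/2}\bigr]\ge\sum_w\phi(w)\,\phi(\sigma_iw).
$$

Averaging over $i$ gives $\varepsilon\le\frac12(1-\langle\phi,T\phi\rangle)\le\nu+C/L$. This is the first assertion of Theorem 2.

For (a), choose $L$ to be a small multiple of $\log N$, so that the Schmidt rank is at most $\sqrt N$. Then $F\le N^{-1/2}$ [15], and the inequality $\gamma(1-F)\le\varepsilon$ gives the claim.

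For (b), mix $\psi$ and $\Phi$, giving $\psi$ the probability $\lambda=\min\{1,\varepsilon_0/(\nu+C/L)\}$. The mixture has $\varepsilon\le\varepsilon_0$ and $E_{\mathrm f}\le(1-\lambda)\log N+CL$. Taking $L=\lceil\sqrt{\log N}\rceil$ completes the proof. ∎
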